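\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}

\def\hC{\mathbb{C}}\def\hE{\mathbb{E}}\def\hF{\mathbb{F}}
\def\hP{\mathbb{P}}\def\hQ{\mathbb{Q}}\def\hR{\mathbb{R}}
\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}\def\cH{\mathcal{H}}\def\cL{\mathcal{L}}
\def\sM{\mathscr{M}}\def\sP{\mathscr{P}}
\def\f{\varphi}\def\g{\gamma}\def\si{\sigma}\def\e{\varepsilon}
\def\1{\mathbf{1}}
\def\bb{\mathsf{b}}\def\vv{\mathsf{s}}\def\hh{\mathsf{h}}

\title{\bf Weak and Strong Well-posedness of General Conditional McKean-Vlasov Stochastic Differential Equations}
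\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the conditional McKean-Vlasov SDE of Buckdahn, Li and Ma, whose coefficients depend on the conditional law of a signal given an observation that the signal itself drives. We show that it is well posed under Lipschitz and linear growth conditions, provided that the coefficient correlating signal and observation noise is bounded. No structure is required of the observation drift, which may be unbounded and may depend on the conditional law. Weak existence and uniqueness in law hold for coefficients that are merely measurable in the observation. Strong existence and pathwise uniqueness hold when they are Lipschitz in it. The method extends to several observers with different information, and it improves the known logarithmic rate of particle approximation to a polynomial one. The Lipschitz condition in the Wasserstein distance $W_1$ is sharp: for each $p>1$ there are bounded $W_p$-Lipschitz coefficients with no weak solution, and others with infinitely many.
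\end{abstract}

\section{Introduction}

This paper deals with the {\it conditional McKean-Vlasov} stochastic differential equation (CMVSDE)
\begin{equation}\label{SDE1}
\left\{\begin{aligned}
dX_t&=b(t,X_{\cdot\wedge t},Y_{\cdot\wedge t},\mu^{X|Y}_{\cdot\wedge t})\,dt+\sum_{i=1}^2\si_i(t,X_{\cdot\wedge t},Y_{\cdot\wedge t},\mu^{X|Y}_{\cdot\wedge t})\,dB^i_t,\\
dY_t&=h(t,X_{\cdot\wedge t},Y_{\cdot\wedge t},\mu^{X|Y}_{\cdot\wedge t})\,dt+dB^2_t .
\end{aligned}\right.
\end{equation}
Here $(B^1,B^2)$ is a Brownian motion, and $\mu^{X|Y}_t$ is the conditional law of the signal $X_t$ given the past $\cF^Y_t$ of the observation. The equation describes a system that is steered by its own nonlinear filter.

Such systems appear in Kyle-Back models of insider trading \cite{MSZ} and in mean-field control and games with partial observation \cite{BLM1,SC}. When $h=0$, the conditioning filtration is exogenous, and (\ref{SDE1}) is a McKean-Vlasov SDE with common noise \cite{CD,HSS}. The general equation was introduced by Buckdahn, Li and Ma \cite{BLM2}. They proved weak existence and uniqueness in law in dimension one, for bounded coefficients that are Lipschitz in $x$ and $W_1$-Lipschitz in the measure, with $\si_2=0$, and under the structural condition
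\begin{equation}\label{struct}
h=\sum_{i=1}^N f_i(t,x_t)\,g_i(t,y_{\cdot\wedge t}),\qquad f_i\in C^{1,2}_b .
\end{equation}
They left open the removal of (\ref{struct}). The condition forbids any dependence of $h$ on the conditional law, and so it rules out the Kyle-Back models, where the order flow reacts to the price. Nor does their result say whether the solution is a functional of the noise.

Later, Du, Li and Ye \cite{DLY} approximated (\ref{SDE1}) by $N$ weighted particles, referring to \cite{BLM2} for the limit equation. Their mean square error bound is of order $(\log N)^{-1/2+\e}$, and it is polynomial only after a random multiplier or a stopping time is inserted. Recent results on the filtering equations with unbounded coefficients \cite{XXY} take the signal-observation system as given.

We shall treat (\ref{SDE1}) as a case of a larger equation, (\ref{SDE2}) below, in which $n$ further observers each condition on some function of the past of $Y$. An observer may see only a few components, see them with delay, remember only the present value, or see nothing. Our results are the following.

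\begin{itemize}
\item[(1)] {\it Weak well-posedness} (Theorem \ref{weak}). Equation (\ref{SDE1}) has a weak solution, unique in law, in every dimension, if the coefficients are measurable, of linear growth, Lipschitz in $x$ and $W_1$-Lipschitz in the measure, $\si_2$ is bounded, and the initial law has a fourth moment. Further observers with arbitrary information are allowed if the coefficients are Lipschitz in the bounded-Lipschitz distance, or if $\si_1$ is bounded and the initial law is sub-Gaussian.
\item[(2)] {\it Strong well-posedness} (Theorem \ref{strong}). If the coefficients are also Lipschitz in $y$ and $Y_0=0$, the solution of (\ref{SDE1}) is strong and pathwise unique. In the bounded-Lipschitz case this remains true for any observers whose information is linear in $Y$.
\item[(3)] {\it Particle approximation} (Theorem \ref{chaos}). The system of \cite{DLY} converges at a polynomial rate, and at the rate $N^{-1/2}$ for interaction through a bounded Lipschitz kernel.
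\item[(4)] {\it Sharpness} (Theorem \ref{counter}). If $W_1$ is replaced by $W_p$ for any $p>1$, both existence and uniqueness can fail, even for bounded coefficients. So the $W_2$-Lipschitz theory of common noise \cite{CD} does not extend to (\ref{SDE1}), and continuity of the coefficients does not give existence.
\end{itemize}

Two restrictions remain. The volatility of $Y$ is constant, as in \cite{BLM2} (see \cite{Pr} for a model where it is not). Also, with $n\ge1$ and general $W_1$-Lipschitz coefficients we prove only weak well-posedness.

To see where the difficulty lies, pass to a reference measure $\hQ$ under which $Y$ is a Brownian motion. The filter is then a ratio with denominator $\hE^\hQ[L_t|\cF^Y_t]$, where $L$ is the Girsanov density. An estimate in $L^2(\hQ)$ needs a pathwise bound on this denominator, and (\ref{struct}) was imposed to supply one. But the denominator is small only on observations that are unlikely. We therefore compare two systems $(L,X)$ and $(L',X')$ through
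\[
\hE^\hQ\Big[\big(\sqrt{L_t}-\sqrt{L'_t}\big)^2+\sqrt{L_tL'_t}\,\sup_{s\le t}\big(|X_s-X'_s|\wedge1\big)^2\Big].
\]
With the weight $\sqrt{LL'}$, conditioning on any $\si$-field is a Lipschitz operation with a universal constant, and the dynamics satisfy a Gronwall inequality. For strong solutions we apply the same estimates to a solution and to a copy of it in which $Y$ is slightly rotated towards an independent Brownian motion. This gives enough regularity to recover $Y$ from the noise.

Several ideas come from elsewhere. The reference measure scheme is that of \cite{BLM2}. The quantity above is modelled on the Hellinger-Kantorovich distance \cite{LMS}, and its evolution involves the Hellinger process \cite{JS}. Relative entropy has been used to solve McKean-Vlasov equations in \cite{La,Han}, and equations with additive noise and conditional expectations in the drift in \cite{CLP}. Our injectivity lemma adapts the estimates of \cite{CDL} and the Gaussian Lusin-Lipschitz argument of \cite{ABT}; see \cite{UZ} for earlier invertibility criteria on Wiener space.

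Section 2 contains the notation and assumptions, Section 3 the solution scheme, and Section 4 the main estimates. Weak and strong well-posedness are proved in Sections 5 and 6. Section 7 treats the particle system, and Section 8 the counterexamples.

\section{Preliminaries}

Fix $T>0$. Let $\hC^j_T:=C([0,T];\hR^j)$ and $\|z\|_t:=\sup_{s\le t}|z_s|$. Matrices carry the Frobenius norm. The constants $C,c>0$ may change from line to line.

For a probability measure $\g$ on a separable Banach space, put $|\g|_p:=(\int\|z\|^p\g(dz))^{1/p}$. Recall that $W_1(\g,\g')=\sup|\g(f)-\g'(f)|$ over all $1$-Lipschitz $f$. The bounded-Lipschitz distance $\beta$ is the same supremum restricted to $|f|\le1$. We shall need a third distance. Fix $q:=5/3$ and set
\[
\rho(\g,\g'):=\sup\Big\{\big|\,\|g\|_{L^q(\g)}-\|g\|_{L^q(\g')}\big| : g \text{ is $1$-Lipschitz},\ 0\le g\le1\Big\}\le1 .
\]

\begin{lem}\label{metric}
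We have $\rho^q\le qW_1$, $\ \beta\le7\rho$, and $W_1(\g,\g')\le20(1+|\g|_3+|\g'|_3)\,\rho(\g,\g')$.
\end{lem}

\begin{proof}
The first inequality holds because $|a-a'|^q\le|a^q-a'^q|$ for $a,a'\ge0$ and $g^q$ is $q$-Lipschitz. Let now $f\ge0$ be $1$-Lipschitz, and put $g_s:=(f-s)^+\wedge1$. Then $\int_{-1}^\infty g_s^q\,ds=f+(q+1)^{-1}$. Since $|a^q-a'^q|\le q|a-a'|(a\vee a')^{q-1}$ and $(q-1)/q=2/5$,
\[
|\g(f)-\g'(f)|\le q\,\rho(\g,\g')\int_{-1}^\infty\big(\g(f>s)\vee\g'(f>s)\big)^{2/5}ds .
\]
If $f\le1$, the integral is at most $2$. If $f(z)\le\|z\|$, it is at most $1+6|\g|_3+6|\g'|_3$ by Markov's inequality. Apply these bounds to the positive and negative parts of a test function, which in the case of $W_1$ may be taken to vanish at $0$.
\end{proof}

Let $X$, $Y$ and $B^1$ take values in $\hR^d$, $\hR^k$ and $\hR^l$, and write $Z=(X,Y)$. Let $\sP_1$ be the space of laws on $\hC^{d+k}_T$ with finite first moment, equipped with $W_1$. For $n\ge0$ put $\sM:=C([0,T];\sP_1)\times\sP_1^n$. For $m=(\mu,\nu^1,\dots,\nu^n)$ and $m'$ in $\sM$, set
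\[
W_1(m,m'):=\sup_{s\le T}W_1(\mu_s,\mu'_s)+\sum_iW_1(\nu^i,\nu'^i),\qquad |m|_p:=\sup_{s\le T}|\mu_s|_p+\sum_i|\nu^i|_p ,
\]
and define $\rho(m,m')$ in the same way. Then $(\sM,W_1)$ is Polish, $\rho$ is bounded and continuous on it, and the last inequality of Lemma \ref{metric} still holds. We write $m^0$ for the element whose entries are all the Dirac mass at the zero path.

The information of observer $i$ is given by a Borel map $(t,y)\mapsto\Pi^i_t(y)=\Pi^i_t(y_{\cdot\wedge t})$ from $[0,T]\times\hC^k_T$ to a separable Banach space. The $\si$-fields $\cG^i_t:=\si\{\Pi^i_t(Y)\}$ need not increase with $t$. The {\it belief process} is
\begin{equation}\label{belief}
m_t:=(\mu_{\cdot\wedge t},\nu^1_t,\dots,\nu^n_t),\qquad \mu_t:=\cL(Z_{\cdot\wedge t}|\cF^Y_t),\quad \nu^i_t:=\cL(Z_{\cdot\wedge t}|\cG^i_t).
\end{equation}
Given an initial law $\lambda$, we study
\begin{equation}\label{SDE2}
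\left\{\begin{aligned}
dX_t&=b(t,Z,m_t)\,dt+\si_1(t,Z,m_t)\,dB^1_t+\si_2(t,Z,m_t)\,dB^2_t,\\
dY_t&=h(t,Z,m_t)\,dt+dB^2_t,\qquad Z_0\sim\lambda .
\end{aligned}\right.
\end{equation}

\begin{assum}\label{A1}
The law $\lambda$ has a finite fourth moment. The function $\f=(b,\si_1,\si_2,h)$ is Borel on $[0,T]\times\hC^{d+k}_T\times\sM$, and $\f(t,z,m)=\f(t,z_{\cdot\wedge t},m)$. For some $K>0$ we have $|\si_2|\le K$, $|\f(t,0,y,m^0)|\le K(1+\|y\|_t)$, and
\[
|\f(t,x,y,m)-\f(t,x',y,m')|\le K\big(\|x-x'\|_t+\mathsf d(m,m')\big),
\]
where one of the following holds:
\begin{itemize}
\item[(A)] $\mathsf d=W_1$ and $n=0$;
\item[(B)] $\mathsf d=\rho$;
\item[(C)] $\mathsf d=W_1$, $|\si_1|\le K$, and $\int e^{a|z|^2}\lambda(dz)<\infty$ for some $a>0$.
\end{itemize}
\end{assum}

\begin{defn}
A {\it weak solution} of (\ref{SDE2}) consists of a filtered probability space satisfying the usual conditions, a Brownian motion $(B^1,B^2)$ in its filtration, and a continuous adapted process $Z$ with $\hE\|Z\|_T^2<\infty$, such that (\ref{SDE2}) holds. Here $m_t$ is an $\sM$-valued Borel function of $(t,Y_{\cdot\wedge t})$ that is a version of (\ref{belief}) for a.e.\ $t$. The solution is {\it strong} if $Z$ is adapted to the augmented filtration of $(Z_0,B^1,B^2)$.
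\end{defn}

\begin{rem}
The law $\mu^{X|Y}_t$ is the image of $\mu_t$ under the $1$-Lipschitz map $(x,y)\mapsto x_T$. So case (A) contains (\ref{SDE1}) under the Lipschitz hypothesis of \cite{BLM2}, and it also covers affine coefficients with bounded $\si_2$. By Lemma \ref{metric}, case (B) contains all coefficients that are Lipschitz for $\beta$.

No regularity in $y$ is assumed. Components of the signal with additive unit noise can therefore be moved into $Y$ and hidden again by a map $\Pi^i$. For example, case (C) covers $dX=b\,dt+dB^1$, $dY=h\,dt+dB^2$ with $b,h$ merely Borel and of linear growth in $(x,y)$, and $W_1$-Lipschitz in $\mu^{X|Y}_t$.
\end{rem}

\section{The Solution Scheme}

Let $\Omega^0:=\hR^{d+k}\times\hC^l_T\times\hC^k_T$, with coordinates $(\xi,B^1,W)$. Let $\hQ$ be the product of $\lambda$ and two Wiener measures, and let $\hF$ be the augmented canonical filtration. Write $\xi=(X_0,Y_0)$ and $Y:=Y_0+W$, and let $\hF^Y$ be the augmented filtration of $Y$. From now on $\hE$ denotes expectation under $\hQ$.

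A {\it pair} $(\hP,Z)$ consists of a probability $\hP\ll\hQ$ and a progressive $\hR^{d+k}$-valued process $Z$ that is $\hP$-a.s.\ continuous, with $\hE^\hP\|Z\|_T^2<\infty$. The density process $L$ of $\hP$ is continuous and is absorbed at $0$. We allow it to vanish because $h$ may be unbounded. A statement about $[0,t]$ that holds $\hP$-a.s.\ holds $\hQ$-a.s.\ on $\{L_t>0\}$, and values taken outside this set will play no role.

\begin{lem}
For every pair, the process (\ref{belief}), computed under $\hP$, has an $\sM$-valued version that is a Borel function of $(t,Y_{\cdot\wedge t})$.
\end{lem}

\begin{proof}
For $\nu^i$, disintegrate the law of $(t,\Pi^i_t(Y),Z_{\cdot\wedge t})$ under $dt\otimes\hP$. It remains to show that $\mu$ is continuous. By the Bayes formula, all $(\hF^Y,\hP)$-martingales are continuous. Hence $t\mapsto\cL(U|\cF^Y_t)$ is $W_1$-continuous if $U$ takes finitely many values in $\hC_T^{d+k}$. Approximating $Z$ in $L^2(\hP)$ by such variables and using Doob's inequality, we get the same for $U=Z$. Finally, $\mu_t$ is the image of $\cL(Z|\cF^Y_t)$ under $z\mapsto z_{\cdot\wedge t}$.
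\end{proof}

We call $(\hP,Z)$ an {\it It\^o pair} with {\it characteristics} $\psi=(\bb,\vv^1,\vv^2,\hh)$ if $\psi$ is progressive with $\int_0^T|\psi_t|^2dt<\infty$ $\hP$-a.s., $L_0=1$, and under $\hP$ the following hold:
\begin{itemize}
\item $(B^1,B^2)$ is an $\hF$-Brownian motion, where $B^2:=W-\int_0^\cdot\hh_t\,dt$;
\item $dZ_t=\bb_t\,dt+\vv^1_t\,dB^1_t+\vv^2_t\,dB^2_t$ and $Z_0=\xi$.
\end{itemize}
By martingale representation and Girsanov's theorem, $dL_t=L_t\hh_t\cdot dW_t$ on $\{L>0\}$.

We identify a value of $\f$ with the characteristics $\bb=\binom bh$, $\vv^1=\binom{\si_1}0$, $\vv^2=\binom{\si_2}I$, $\hh=h$. The second component of an It\^o pair with characteristics of this form is $Y$. A {\it canonical solution} is an It\^o pair with $\psi_t=\f(t,Z,m_t)$, where $m$ is its own belief process. After $\hF$ is completed under $\hP$, it is a weak solution. The converse also holds.

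\begin{lem}\label{reduce}
Under Assumption \ref{A1}, for every weak solution the law of $(Z,B^1,B^2)$ is that of a canonical solution.
\end{lem}

\begin{proof}
The drift of $Y$ is a.s.\ square integrable in time, by Doob's inequality and linear growth. By localization and Girsanov's theorem (cf.\ \cite[Theorem 7.4]{LS}), the law $\hP$ of $(Z_0,B^1,Y-Y_0)$ is absolutely continuous with respect to $\hQ$. The signal solves
\begin{equation}\label{frozen}
dX_t=(b-\si_2h)(t,X,Y,m_t)\,dt+\si_1(t,X,Y,m_t)\,dB^1_t+\si_2(t,X,Y,m_t)\,dY_t .
\end{equation}
Regard $m$ as a given functional of $Y$. Then (\ref{frozen}) is driven by the semimartingale $(B^1,Y)$, and its coefficients are locally Lipschitz in $X$, with constants that are square integrable in time. Hence $X$ is a non-anticipating functional of $(Z_0,B^1,Y)$, and the solution can be carried over to $(\Omega^0,\hP)$.
\end{proof}

In case (B) we have $|\f(t,z,m)|\le C(1+\|z\|_t)$. For any $\hF^Y$-progressive $\sM$-valued input $m$, equation (\ref{frozen}) then has a unique non-explosive solution $X^m$ under $\hQ$. Put $Z^m:=(X^m,Y)$, and let $L^m$ be the stochastic exponential of $\int h(t,Z^m,m_t)\cdot dW_t$.

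The process $L^m$ is a martingale. Indeed, let $\tau_j$ be the first time that $|Z^m|\ge j$. Under $L^m_{\tau_j\wedge T}\hQ$, the process $Z^m$ solves an SDE of linear growth up to $\tau_j$, so that $\hE[L^m_{\tau_j};\tau_j\le T]\le Cj^{-4}$. Thus $(\hP^m,Z^m)$, with $\hP^m:=L^m_T\hQ\sim\hQ$, is an It\^o pair with characteristics $\f(t,Z^m,m_t)$, and $\hE^{\hP^m}\|Z^m\|_T^4\le C$ uniformly in $m$. We call it the {\it frozen pair} with input $m$.

Cases (A) and (C) will be reduced to case (B) by truncation. For $1\le r<\infty$, let $\sM_r:=\{m:|m|_3\le r\}$. On this set $W_1\le60r\rho$. For each scalar entry of $\f$, define
\[
\f^r(t,z,m):=\inf_{m'\in\sM_r}\big\{\f(t,z,m')+60Kr\,\rho(m,m')\big\}.
\]
Then clip the entries of $\si_2^r$, and in case (C) those of $\si_1^r$, to $[-K,K]$. The infimum can be taken over a countable dense set, so $\f^r$ is Borel. It agrees with $\f$ on $\sM_r$, and it falls under case (B). Its Lipschitz constant in $x$ is bounded uniformly in $r$, and it is Lipschitz in $y$ if $\f$ is. Put $\f^\infty:=\f$.

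By considering $m\in\sM_r$ and $m\notin\sM_r$ separately, we find that
\begin{equation}\label{growth}
|\f^r(t,z,m)-\f(t,z,m^0)|\le C|m|_3,\qquad 1\le r\le\infty .
\end{equation}
Consequently, for $1\le R\le r\le r'\le\infty$ with $R<\infty$, and with $\kappa:=|m|_3\vee|m'|_3$,
\begin{equation}\label{loclip}
|\f^r(t,z,m)-\f^{r'}(t,z,m')|\le C\big(R\,\rho(m,m')+\kappa\1_{\{\kappa>R\}}\big).
\end{equation}

\begin{lem}\label{moments}
In cases {\rm(A)} and {\rm(C)}, every canonical solution for $\f^r$, $1\le r\le\infty$, satisfies
\[
\hE^\hP\|Z\|_T^4+\hE^\hP|m_t|_3^4\le C,\quad\text{and in case {\rm(C)}}\quad \hE^\hP\exp(c|m_t|_3^2)\le C,
\]
with constants independent of $r$ and $t$.
\end{lem}

\begin{proof}
Let $p\ge4$ be such that $\xi\in L^p$. All norms are taken under $\hP$. We first show that $\|Z\|_T\in L^p$. For $r<\infty$ this is classical. For $r=\infty$, put
\[
\Lambda_t(V):=\sup_{s\le t}\hE^\hP\big[\|V\|_t\big|\cF^Y_s\big]+\sum_i\hE^\hP\big[\|V\|_t\big|\cG^i_t\big].
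\]
Since $|m_t|_1\le\Lambda_t(Z)$, we can write $\psi_t=\alpha_t(1+\|Z\|_t+\Lambda_t(Z))$ with $\alpha$ bounded. Keep $\alpha$, $\hP$, the noises and the $\si$-fields fixed, and replace $Z$ by an unknown $V$ in the SDE for $Z$. By Doob's inequality, the $L^{p'}$ norm of $\Lambda_t(V)-\Lambda_t(V')$ is at most $n+2$ times that of $\|V-V'\|_t$, for every $p'\ge2$. So Picard iteration gives a solution with $\|V\|_T\in L^p$, and Gronwall's inequality in $L^2$ gives $V=Z$.

Next, by the inequalities of Jensen and Doob, the $L^p$ norm of $|m_t|_3$ is at most $C$ times that of $\|Z\|_t$, with $C$ independent of $p\ge4$. The first bound now follows from (\ref{growth}) and the Burkholder-Davis-Gundy and Gronwall inequalities. In case (C), both $\xi$ and the supremum of the martingale part of $Z$ have $L^p$ norm at most $C\sqrt p$. By Gronwall's inequality so does $\|Z\|_T$, which gives the second bound.
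\end{proof}

Three tasks remain: to solve case (B) by iterating the frozen pair; to remove the truncation; and to show that $W$ can be recovered from $(\xi,B^1,B^2)$.

\section{The Main Estimates}

In this section the dimensions of $B^1$, $W$ and $Z$ are unrelated, and the constants do not depend on them. Given two pairs, put $M:=\sqrt{LL'}$, and for a stopping time $\tau\le T$ define
\[
D_\tau:=\hE\Big[\big(\sqrt{L_\tau}-\sqrt{L'_\tau}\big)^2+M_\tau\big(\|Z-Z'\|_\tau\wedge1\big)^2\Big]\le3 .
\]
We shall often use the identity $L+L'=(\sqrt L-\sqrt{L'})^2+2M$. Our first estimate concerns conditioning alone.

\begin{lem}\label{cond}
Let $L,L'$ be probability densities on a probability space $(\Omega,\cF,\hQ)$, and let $(\cH_s)$ be a filtration with a countable index set. Let $U_s,U'_s$ be random variables in a separable Banach space, with $\|U_s-U'_s\|\le\Delta$ for all $s$. Let $\g_s$ be the conditional law of $U_s$ given $\cH_s$ under $L\hQ$, and $\g'_s$ that of $U'_s$ given $\cH_s$ under $L'\hQ$. Then, with a universal constant $C$,
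\[
\hE\Big[\sqrt{LL'}\,\sup_s\rho(\g_s,\g'_s)^2\Big]\le C\,\hE\Big[\big(\sqrt L-\sqrt{L'}\big)^2+\sqrt{LL'}\,(\Delta\wedge1)^2\Big].
\]
\end{lem}

\begin{proof}
Let $\bar\hP:=\frac12(L+L')\hQ$, $\ell:=L/(L+L')$, $\ell':=1-\ell$, and $e:=|\ell-\ell'|+\Delta\wedge1$. Fix $s$. Let $\|\cdot\|_*$ be the $L^q$ norm under a regular conditional law of $(\ell,\Delta,U_s,U'_s)$ given $\cH_s$ under $\bar\hP$. Put $\e_s:=\|e\|_*$, $a:=\bar\hE[\ell|\cH_s]$ and $a':=1-a$. We claim that $\rho(\g_s,\g'_s)\le C\e_s$.

This is trivial where $\e_s\ge1/2$. Elsewhere $|a-a'|\le\e_s<1/2$, so that $a,a'\in[1/4,3/4]$. By the Bayes formula,
\[
\|g\|_{L^q(\g_s)}=a^{-1/q}\|\ell^{1/q}g(U_s)\|_*,\qquad \|g\|_{L^q(\g'_s)}=a'^{-1/q}\|\ell'^{1/q}g(U'_s)\|_* .
\]
Since $\ell\vee\ell'\ge1/2$, we have $|\ell^{1/q}-\ell'^{1/q}|\le2|\ell-\ell'|$. Thus $|\ell^{1/q}g(U_s)-\ell'^{1/q}g(U'_s)|\le2e$ for every $1$-Lipschitz $g$ with values in $[0,1]$. Also $|a^{-1/q}-a'^{-1/q}|\le C\e_s$. The claim follows from Minkowski's inequality.

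As $2/q>1$, Doob's inequality for the martingale $\e_s^q$ gives $\bar\hE\sup_s\e_s^2\le C\bar\hE e^2$. Finally,
\[
\bar\hE(\ell-\ell')^2=\tfrac12\hE\frac{(L-L')^2}{L+L'}\le\hE\big(\sqrt L-\sqrt{L'}\big)^2,
\]
and $\bar\hE(\Delta\wedge1)^2\le\hE[(\sqrt L-\sqrt{L'})^2+\sqrt{LL'}(\Delta\wedge1)^2]$. We conclude by $\sqrt{LL'}\le\frac12(L+L')$.
\end{proof}

\begin{cor}\label{beliefs}
The belief processes of two pairs satisfy, for a.e.\ $t$,
\begin{equation}\label{est1}
\hE\big[(L_t+L'_t)\,\rho(m_t,m'_t)^2\big]\le CD_t .
\end{equation}
If $n=0$ and $\tau$ is an $\hF^Y$-stopping time, then $\hE[M_t\1_{\{t<\tau\}}\rho(m_t,m'_t)^2]\le CD_{t\wedge\tau}$.
\end{cor}

\begin{proof}
Apply Lemma \ref{cond} with the densities $L_t,L'_t$. For $\mu$, take $\cH_s=\cF^Y_s$ and $U_s=Z_{\cdot\wedge s}$, with $s\le t$ rational. For $\nu^i$, take the single $\si$-field $\cG^i_t$. This gives (\ref{est1}) with the weight $M_t$, and hence with the weight $L_t+L'_t$, because $\rho$ is bounded.

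For the last assertion use $L_{t\wedge\tau}$, $L'_{t\wedge\tau}$ and $U_s=Z_{\cdot\wedge s\wedge\tau}$. The event $\{s<\tau\}$ belongs to $\cF^Y_s$, and on it the resulting conditional laws are $\mu_s$ and $\mu'_s$.
\end{proof}

The second estimate concerns the dynamics alone.

\begin{prop}\label{dyn}
Consider two It\^o pairs with $|\vv^2|\vee|\vv'^2|\le C_0$. Suppose that
\[
|\psi_t-\psi'_t|\le C_0\|Z-Z'\|_t+\delta_t\quad\text{on }\{M_t>0\}
\]
for a progressive process $\delta$. Then there is $C=C(C_0,T)$ such that, for every stopping time $\tau\le T$,
\[
D_\tau+\hE\big[M_\tau\|Z-Z'\|_\tau^2\big]+\hE\int_0^\tau M_t|\psi_t-\psi'_t|^2dt\le C\,\hE\int_0^\tau M_t\delta_t^2\,dt .
\]
\end{prop}

\begin{proof}
Write $\Delta Z:=Z-Z'$, and similarly for the other processes. Let $\tau_j$ be the first time at which $L_t\wedge L'_t\le1/j$ or $\|\Delta Z\|_t+\int_0^t(|\psi_s|^2+|\psi'_s|^2)ds\ge j$. On $\{M_\tau>0\}$ we have $\tau_j\ge\tau$ for large $j$, and on $\{M_\tau=0\}$ we have $M_{\tau\wedge\tau_j}\to0$. Moreover, $\hE(\sqrt{L_\tau}-\sqrt{L'_\tau})^2=2-2\hE M_\tau$, and $M$ is dominated by the martingale $\frac12(L+L')$. By uniform integrability and Fatou's lemma, we may therefore assume that $\tau\le\tau_j$. Then $\hP$, $\hP'$ and $\hQ$ are equivalent on $\cF_\tau$.

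Let $\hat L$ be the stochastic exponential of $\int\frac12(\hh+\hh')\cdot dW$, and put $\hat\hP:=\hat L_\tau\hQ$. On $[0,\tau]$,
\[
M_t=\hat L_te^{-A_t},\qquad A_t:=\tfrac18\int_0^t|\Delta\hh_s|^2ds .
\]
Under $\hat\hP$, the processes $B^1$ and $\hat W:=W-\frac12\int(\hh+\hh')dt$ form a Brownian motion up to $\tau$, and
\[
d\Delta Z=\big[\Delta\bb-\tfrac12(\vv^2+\vv'^2)\Delta\hh\big]dt+\Delta\vv^1dB^1+\Delta\vv^2d\hat W .
\]
The drift $\hh$ enters only through $\Delta\hh$, and all the coefficients here are bounded by $C|\Delta\psi|$.

Put $S_t:=\sup_{s\le t\wedge\tau}e^{-A_s}|\Delta Z_s|^2$. Since $A$ increases, $e^{-A_t}\|\Delta Z\|_t^2\le S_t$ for $t\le\tau$. Hence
\begin{equation}\label{dpsi}
e^{-A_t}|\Delta\psi_t|^2\le CS_t+2e^{-A_t}\delta_t^2,\qquad t\le\tau .
\end{equation}
Apply It\^o's formula to $e^{-A}|\Delta Z|^2$ and discard the negative term in $dA$. The Burkholder-Davis-Gundy inequality gives
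\[
\hat\hE S_t\le C\hat\hE\int_0^{t\wedge\tau}\big(S_s+e^{-A_s}|\Delta\psi_s|^2\big)ds+C\hat\hE\Big(S_t\int_0^{t\wedge\tau}e^{-A_s}|\Delta\psi_s|^2ds\Big)^{1/2}.
\]
By Young's inequality, (\ref{dpsi}) and Gronwall's inequality,
\[
\hat\hE S_T+\hat\hE\int_0^\tau e^{-A_t}|\Delta\psi_t|^2dt\le C\hat\hE\int_0^\tau e^{-A_t}\delta_t^2dt=C\hE\int_0^\tau M_t\delta_t^2dt .
\]
It remains to note that $\hE[M_\tau\|\Delta Z\|_\tau^2]\le\hat\hE S_T$, and that
\[
2-2\hE M_\tau=2\hat\hE(1-e^{-A_\tau})=\tfrac14\hat\hE\int_0^\tau e^{-A_t}|\Delta\hh_t|^2dt .\qedhere
\]
\end{proof}

We shall also use the following form of Osgood's argument.

\begin{lem}\label{osgood}
Let $u$ be absolutely continuous and non-decreasing on $[0,T]$, with $u(0)=\e>0$. Suppose that for a.e.\ $t$ we have $u'(t)\le C_0(R^2u(t)+e^{-cR^2})$ for all $R\ge1$ such that $e^{-cR^2}\ge\e$. Let $\alpha:=e^{-2C_0T/c}$. If $\e^\alpha<e^{-c}$, then $u(T)\le\e^\alpha$.
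\end{lem}

\begin{proof}
As long as $u\le e^{-c}$, choose $R$ with $cR^2=\log(1/u)$. Then $u'\le(2C_0/c)\,u\log(1/u)$, which integrates to $u(t)\le\e^\alpha$.
\end{proof}

\section{Existence of weak solution and uniqueness in law}

We begin with a lemma that lets us pass to the limit.

\begin{lem}\label{closure}
Let $(\hP^j,Z^j)$ be It\^o pairs with beliefs $m^j$, such that $\hP^j\sim\hQ$ and $\sup_j\hE^{\hP^j}\|Z^j\|_T^4<\infty$. Suppose that $\hP^j\to\hP$ in total variation and that $Z^j\to Z$ uniformly, in $\hP$-probability. Then $(\hP,Z)$ is a pair with $\hE^\hP\|Z\|^4_T<\infty$, and its belief process $m$ satisfies $\hE^\hP\int_0^T\rho(m^j_t,m_t)^2dt\to0$. If in addition
\begin{equation}\label{charconv}
\int_0^T|\psi^j_t-\f(t,Z,m_t)|^2dt\to0\quad\text{in $\hP$-probability},
\end{equation}
then $(\hP,Z)$ is a canonical solution.
\end{lem}

\begin{proof}
The moment bound follows by truncation and monotone convergence. For the pairs $(\hP^j,Z^j)$ and $(\hP,Z)$, the Cauchy-Schwarz inequality gives
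\[
D_t\le\hE|L^j_T-L_T|+\big(\hE^\hP(\|Z^j-Z\|_T\wedge1)^4\big)^{1/2}\to0 .
\]
So the beliefs converge, by (\ref{est1}).

Assume (\ref{charconv}), and put $\psi_t:=\f(t,Z,m_t)$. Then $B^{2,j}=W-\int\hh^jdt$ converges uniformly in $\hP$-probability to $B^2:=W-\int\hh\,dt$. As $\hP^j\to\hP$ in total variation, the Brownian property of $(B^1,B^{2,j})$ passes to the limit, and $L_0=1$. The equation for $Z^j$ holds $\hQ$-a.s., hence $\hP$-a.s., and it reads
\[
dZ^j=\bb^jdt+\vv^{1,j}dB^1+\vv^{2,j}\big(dB^2+(\hh-\hh^j)dt\big).
\]
Each term converges by (\ref{charconv}).
\end{proof}

\begin{prop}\label{caseB}
In case {\rm(B)} there is exactly one canonical solution, and $\hP\sim\hQ$.
\end{prop}

\begin{proof}
Let $(\hP^1,Z^1)$ be the frozen pair with constant input $m^0$. Given $(\hP^j,Z^j)$, let $m^j$ be its belief process, and let $(\hP^{j+1},Z^{j+1})$ be the frozen pair with input $m^j$. Write $D^j$ and $M^j$ for the quantities attached to the pairs $j$ and $j+1$.

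We have $M^j\le2L^j+(\sqrt{L^j}-\sqrt{L^{j+1}})^2$. Proposition \ref{dyn} and (\ref{est1}) therefore give, for $j\ge2$,
\[
D^j_t\le C\int_0^t\hE\big[M^j_s\rho(m^{j-1}_s,m^j_s)^2\big]ds\le C\int_0^t(D^{j-1}_s+D^j_s)\,ds .
\]
By Gronwall's inequality $D^j_t\le C\int_0^tD^{j-1}_sds$, whence $D^j_T\le C^j/j!$ and $\sum_j\sqrt{D^j_T}<\infty$. So $\sqrt{L^j_T}$ converges a.s.\ and in $L^2(\hQ)$ to some $\sqrt{L_T}$, and
\[
\sum_j(M^j_T)^{1/2}\big(\|Z^{j+1}-Z^j\|_T\wedge1\big)<\infty\quad\hQ\text{-a.s.}
\]
Thus $Z^j$ converges uniformly, a.s.\ under $\hP:=L_T\hQ$. The first part of Lemma \ref{closure} and the Lipschitz condition give (\ref{charconv}), so the limit is a canonical solution.

For two canonical solutions, Proposition \ref{dyn} and (\ref{est1}) give $D_t\le C\int_0^tD_sds$. Hence $D_T=0$, which means that $\hP=\hP'$ and $Z=Z'$ a.s. Finally, Proposition \ref{dyn} with $\delta=0$ shows that the solution is the frozen pair whose input is its own belief process. So $\hP\sim\hQ$.
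\end{proof}

\begin{thm}\label{weak}
Under Assumption \ref{A1}, the SDE (\ref{SDE2}) has a weak solution, and the law of $(X,Y,B^1,B^2)$ is the same for all weak solutions.
\end{thm}

\begin{proof}
By Lemma \ref{reduce} and Proposition \ref{caseB}, it remains to show that there is exactly one canonical solution in cases (A) and (C).

{\it Step 1: comparison.} Let $(\hP,Z)$ and $(\hP',Z')$ be canonical solutions for $\f^r$ and $\f^{r'}$, where $r\le r'\le\infty$. We claim that
\begin{equation}\label{compare}
D_T\le\omega(R)\quad\text{for every finite }R\in[1,r],
\end{equation}
where $\omega(R)\to0$ as $R\to\infty$, and $\omega$ does not depend on $r$, $r'$ or the solutions. Proposition \ref{dyn} applies with $\delta_t=C|\f^r(t,Z,m_t)-\f^{r'}(t,Z,m'_t)|$. This is bounded by (\ref{loclip}), with $\kappa_t=|m_t|_3\vee|m'_t|_3$.

In case (A), define the $\hF^Y$-stopping time
\[
\tau_R:=\inf\big\{t:\hE[L_T\|Z\|_T^3|\cF^Y_t]\ge R^3\,\hE[L_T|\cF^Y_t]\big\},\qquad\inf\emptyset:=\infty .
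\]
Define $\tau'_R$ likewise, and put $\tau:=\tau_R\wedge\tau'_R$. By the Bayes formula, $\kappa_t\le R$ on $\{t<\tau,\,M_t>0\}$. Corollary \ref{beliefs} gives $D_{t\wedge\tau}\le CR^2\int_0^tD_{s\wedge\tau}ds$, so $D_{t\wedge\tau}=0$ for all $t$. In particular, $\hP=\hP'$ on $\cF_{T\wedge\tau}$. By the maximal inequality and Lemma \ref{moments}, $\hP(\tau_R\le T)+\hP'(\tau'_R\le T)\le CR^{-3}$. Using Proposition \ref{dyn} once more, we obtain
\begin{equation}\label{agree}
\psi_t=\psi'_t\ \text{ a.e.\ on }\{t<\tau,\,M_t>0\},\qquad\hP(\tau\le T)=\hP'(\tau\le T)\le CR^{-3}.
\end{equation}
It follows that $D_T\le\hE[L_T+L'_T+M_T;\tau\le T]\le CR^{-3}$.

In case (C), the Cauchy-Schwarz inequality and Lemma \ref{moments} give
\begin{equation}\label{tail}
\hE\big[M_t|m_t|_3^2\1_{\{|m_t|_3>R\}}\big]\le\big(\hE^\hP\big[|m_t|_3^4\1_{\{|m_t|_3>R\}}\big]\big)^{1/2}\le Ce^{-cR^2},
\end{equation}
and the same bound holds for $m'$. By (\ref{loclip}) and (\ref{est1}), $\hE[M_t\delta_t^2]\le C(R^2D_t+e^{-cR^2})$ for all finite $R\in[1,r]$. Fix a finite $R_0\le r$, and put
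\[
u(t):=e^{-cR_0^2}+\int_0^t\hE[M_s\delta_s^2]\,ds .
\]
Then $D_t\le Cu(t)$, and Lemma \ref{osgood} gives $D_T\le Ce^{-\alpha cR_0^2}$ when $R_0$ is large. This proves (\ref{compare}). Taking $r=r'=\infty$, we obtain uniqueness.

{\it Step 2: existence.} For integers $r$, let $(\hP^r,Z^r)$ be the canonical solution for $\f^r$ given by Proposition \ref{caseB}. By (\ref{compare}), $\sqrt{L^r_T}$ converges in $L^2(\hQ)$ to some $\sqrt{L_T}$. Put $\hP:=L_T\hQ$. Since $(L^r_TL^{r'}_T)^{1/2}\to L_T$ in $L^1(\hQ)$, (\ref{compare}) also shows that $Z^r$ converges uniformly in $\hP$-probability to some $Z$. The first part of Lemma \ref{closure} applies, thanks to Lemma \ref{moments}.

Put $\kappa^r_t:=|m^r_t|_3\vee|m_t|_3$. For $R\le r$, (\ref{loclip}) bounds the integral in (\ref{charconv}) by
\[
C\|Z^r-Z\|_T^2+CR^2\int_0^T\rho(m^r_t,m_t)^2dt+CR^{-2}\int_0^T(\kappa^r_t)^4dt .
\]
By Lemma \ref{moments}, Doob's inequality for $m$, and convergence in total variation,
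\[
\limsup_{r\to\infty}\hP\Big(\int_0^T(\kappa^r_t)^4dt>a\Big)\le C/a,\qquad a>0 .
\]
Letting $r\to\infty$ and then $R\to\infty$ proves (\ref{charconv}). Hence $(\hP,Z)$ is a canonical solution.
\end{proof}

\section{Strong existence and pathwise uniqueness}

In this section we add the following hypothesis.

\begin{assum}\label{A2}
We have $Y_0=0$, the maps $\Pi^i_t$ are linear, and
\[
|\f(t,x,y,m)-\f(t,x,y',m)|\le K\|y-y'\|_t .
\]
\end{assum}

Linear maps include all the examples of information given in the introduction, as well as sampling at discrete times.

Write the points of $\Omega^0$ as $(v,w)$, where $v$ stands for $(\xi,B^1)$. For the canonical solution, fix Borel non-anticipating versions of $L_t$ and of $H_t:=h(t,Z,m_t)$. Our aim is to show that the map
\[
\Gamma(v,w):=\Big(v,\ w-\int_0^\cdot H_t(v,w)\,dt\Big),
\]
which sends $(\xi,B^1,Y)$ to $(\xi,B^1,B^2)$, is injective on a set of full $\hP$-measure.

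Adjoin to $(\Omega^0,\hQ)$ an independent Brownian motion $\tilde W$ of dimension $k$, and call the product measure $\tilde\hQ$. Put $W^\theta:=W\cos\theta+\tilde W\sin\theta$. For a functional $F$ on $\Omega^0$, write $F^\theta:=F(\xi,B^1,W^\theta)$. We call a Borel non-anticipating process $G\in L^2(dt\otimes\hQ)$ {\it regular} if
\[
\tilde\hE\int_0^T|G^\theta_t-G_t|^2dt\le C\theta^2,\qquad0\le\theta\le1 .
\]

\begin{prop}\label{rotation}
Assume case {\rm(B)} and Assumption \ref{A2}. Let $p_j$ be the projection of $\hR^k$ onto the ball of radius $j$. Then $G^j_t:=(\sqrt{L_t},\sqrt{L_t}\,p_j(H_t))$ is regular for every $j$.
\end{prop}

\begin{proof}
We use Section 4 on the enlarged space. The observation is now $(W,\tilde W)$, and observer $i$ knows $(\Pi^i_t(W),\Pi^i_t(\tilde W))$.

Under $L^\theta_T\tilde\hQ$, the triple $(\xi,B^1,W^\theta)$ has law $\hP$, and $W^{\theta+\pi/2}$ is an independent Brownian motion. So $(L^\theta_T\tilde\hQ,Z^\theta)$ is an It\^o pair, with characteristics
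\[
\tilde\psi(\theta)=\big(\bb^\theta,\ \vv^{1,\theta},\ (\vv^{2,\theta}\cos\theta,\vv^{2,\theta}\sin\theta),\ (H^\theta\cos\theta,H^\theta\sin\theta)\big).
\]
By linearity, $(\Pi^i_t(W),\Pi^i_t(\tilde W))$ and $(\Pi^i_t(W^\theta),\Pi^i_t(W^{\theta+\pi/2}))$ generate the same $\si$-field. The analogous statement holds for the full observation. Conditioning in addition on the independent process $W^{\theta+\pi/2}$ changes nothing, so the belief process of this pair is $m^\theta$.

Compare the pairs with parameters $\theta$ and $0$. By the Lipschitz conditions,
\[
|\tilde\psi_t(\theta)-\tilde\psi_t(0)|\le C\|Z^\theta-Z\|_t+C\rho(m^\theta_t,m_t)+C\theta(1+|H_t|).
\]
Also $\tilde\hE[M_t|H_t|^2]\le(\hE^\hP|H_t|^4)^{1/2}\le C$. Proposition \ref{dyn}, (\ref{est1}) and Gronwall's inequality now give
\[
\sup_{t\le T}D_t+\tilde\hE\int_0^TM_t|\tilde\psi_t(\theta)-\tilde\psi_t(0)|^2dt\le C\theta^2 .
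\]
Since $|H^\theta-H|\le|\tilde\psi(\theta)-\tilde\psi(0)|+\theta|H|$, we get $\tilde\hE\int_0^TM_t|H^\theta_t-H_t|^2dt\le C\theta^2$. Finally, $L\wedge L^\theta\le M$, so that
\[
|(G^j)^\theta-G^j|\le(1+j)\big|\sqrt{L^\theta}-\sqrt L\big|+\sqrt M\,|H^\theta-H| .\qedhere
\]
\end{proof}

A regular process need not be continuous in $w$. The next lemma shows that it can nevertheless replace a Lipschitz function in Gronwall's argument.

\begin{lem}\label{inject}
Let $G$ be regular. There is a Borel set $\Omega_G$ with $\hQ(\Omega_G)=1$ and the following property. Suppose that $(v,w),(v,w')\in\Omega_G$, that $w-w'=\int_0^\cdot u_t\,dt$ with $u\in L^2[0,T]$, and that for some $c<\infty$
\[
|u_t|\le c\,|G_t(v,w)-G_t(v,w')|\quad\text{for a.e.\ }t .
\]
Then $w=w'$.
\end{lem}

\begin{proof}
The rotations of $(W,\tilde W)$ act on $L^2(dt\otimes\tilde\hQ)$ as a strongly continuous unitary group. If $\varsigma$ is the spectral measure of $G$, regularity says that $\int\theta^{-2}|e^{i\theta s}-1|^2\varsigma(ds)\le C$. By Fatou's lemma, $\int s^2\varsigma(ds)<\infty$. So $(G^\theta-G)/\theta$ converges in $L^2(dt\otimes\tilde\hQ)$ as $\theta\to0$. Consequently,
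\[
a_\theta(t,v,w):=\theta^{-1}\Big(\tilde\hE\big|G_t(v,w\cos\theta+\tilde W\sin\theta)-G_t(v,w)\big|^2\Big)^{1/2}
\]
converges in $L^2(dt\otimes\hQ)$. Choose $\theta_j\downarrow0$ and a set $\Omega_G$ of full measure such that $a_{\theta_j}(\cdot,v,w)$ converges in $L^2[0,T]$ for all $(v,w)\in\Omega_G$.

Let $v,w,w',u$ be as in the statement, and suppose that $\int_0^t|u_s|^2ds\le\theta^2\le1$. Consider the laws of $w\cos\theta+\tilde W\sin\theta$ and of $w'\cos\theta+\tilde W\sin\theta$ on $[0,t]$. After division by $\sin\theta$, they are translates of Wiener measure that differ by a Cameron-Martin vector of norm at most $\theta\cot\theta\le1$. Their minimum therefore has mass at least $2\Phi(-1/2)>1/2$, where $\Phi$ is the normal distribution function. Integrate the inequality
\[
|G_t(v,w)-G_t(v,w')|\le|G_t(v,w)-G_t(v,\cdot)|+|G_t(v,\cdot)-G_t(v,w')|
\]
against this minimum. This gives
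\begin{equation}\label{lusin}
|G_t(v,w)-G_t(v,w')|\le2\theta\big(a_\theta(t,v,w)+a_\theta(t,v,w')\big).
\end{equation}

Suppose that $w\ne w'$. Let $t_*$ be the last time at which $\int_0^t|u_s|^2ds=0$. For large $j$, let $t_j$ be the first time at which this integral equals $\theta_j^2$. Then $t_j\downarrow t_*$, and by (\ref{lusin})
\[
\theta_j^2=\int_{t_*}^{t_j}|u_t|^2dt\le4c^2\theta_j^2\int_{t_*}^{t_j}\big(a_{\theta_j}(t,v,w)+a_{\theta_j}(t,v,w')\big)^2dt .
\]
The last integrand converges in $L^1[0,T]$, so its integral over $[t_*,t_j]$ tends to $0$. This is a contradiction.
\end{proof}

\begin{thm}\label{strong}
Let Assumption \ref{A1} hold with {\rm(A)} or {\rm(B)}, and let Assumption \ref{A2} hold. Then there is a Borel map $F$ such that every weak solution of (\ref{SDE2}) satisfies $Z=F(Z_0,B^1,B^2)$ a.s. Every weak solution is strong, and pathwise uniqueness holds. On any filtered probability space with a Brownian motion $(B^1,B^2)$ and an $\cF_0$-measurable $\xi\sim\lambda$, the process $F(\xi,B^1,B^2)$ is a solution.
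\end{thm}

\begin{proof}
Consider first case (B). Let $\Omega_*\subset\bigcap_j\Omega_{G^j}$ be a Borel set of full $\hQ$-measure on which $L$ is continuous and positive and $H$ is essentially bounded in $t$. Suppose that $(v,w)$ and $(v,w')$ in $\Omega_*$ have the same image under $\Gamma$. Then $w-w'=\int u\,dt$ with $u=H(v,w)-H(v,w')$.

For large $j$, at both points, $H$ is the quotient of the two components of $G^j$. These components are bounded in $t$, and the denominator is bounded away from $0$. Hence $|u_t|\le c|G^j_t(v,w)-G^j_t(v,w')|$ a.e., and $w=w'$ by Lemma \ref{inject}. So $\Gamma$ is injective on $\Omega_*$.

In case (A), let $H^r$, $\Gamma^r$ and $\Omega^r_*$ be the corresponding objects for $\f^r$, where $r$ is an integer. Apply (\ref{agree}) with $R=r$ and $r'=\infty$. By the Borel-Cantelli lemma, $\hP$-a.s.\ we have $H_t=H^r_t$ for a.e.\ $t$, for all large $r$. Let $\Omega_*$ be the intersection of this event with $\bigcap_r\Omega^r_*$, so that $\hP(\Omega_*)=1$. At any two points of $\Omega_*$, the map $\Gamma$ agrees with one and the same $\Gamma^r$. So $\Gamma$ is again injective on $\Omega_*$.

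In both cases, the Lusin-Souslin theorem shows that $\Gamma|_{\Omega_*}$ has a Borel inverse. Since $Z$ is a functional of $(\xi,B^1,W)$, we obtain $Z=F(\xi,B^1,B^2)$ $\hP$-a.s.\ for a Borel map $F$. By Theorem \ref{weak} this identity holds for every weak solution, which gives pathwise uniqueness.

The increments of $(B^1,B^2)$ after time $t$ are independent of $\cF_t$. Therefore
\[
Z_t=\hE^\hP[Z_t|Z_0,B^1,B^2]=\hE^\hP[Z_t|Z_0,B^1_{\cdot\wedge t},B^2_{\cdot\wedge t}],
\]
and the solution is strong. On any other space, $F(\xi,B^1,B^2)$ is adapted and has, jointly with the noise, the law of the canonical solution. This law determines the belief process, so (\ref{SDE2}) holds there too.
\end{proof}

\section{Particle approximation}

We now take the setting of \cite{DLY}, with $\si_2$ allowed to be nonzero. Let $Z_0=(x_0,0)$ and $\f=\f(t,X_t,\pi_t)$, where $\pi_t:=\mu^{X|Y}_t$. Assume that $\f$ is bounded, and Lipschitz on $\hR^d\times(\sP_1(\hR^d),W_1)$ uniformly in $t$.

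Under $\hQ$, let $B^{1,1},\dots,B^{1,N},Y$ be independent Brownian motions, and consider
\[
\left\{\begin{aligned}
dX^i_t&=(b-\si_2h)(t,X^i_t,\pi^N_t)\,dt+\si_1(t,X^i_t,\pi^N_t)\,dB^{1,i}_t+\si_2(t,X^i_t,\pi^N_t)\,dY_t,\\
dL^i_t&=L^i_t\,h(t,X^i_t,\pi^N_t)\cdot dY_t,\qquad \pi^N_t:=\textstyle\sum_iL^i_t\delta_{X^i_t}\big/\sum_iL^i_t ,
\end{aligned}\right.
\]
with $X^i_0=x_0$ and $L^i_0=1$. As an equation for $(X^i,\log L^i)_i$ it has bounded, locally Lipschitz coefficients, so it has a unique strong solution. Let $(\bar X^i,\bar L^i)$ be the signal and the density of the canonical solution, evaluated at $(B^{1,i},Y)$. Since $h$ is bounded, $\bar L^i>0$. Let $\bar\pi^N$ be the weighted empirical measure of these processes.

\begin{thm}\label{chaos}
There are $C,\alpha>0$ such that, for all $N$,
\[
\hE\|X^1-\bar X^1\|_T^2+\sup_{t\le T}\hE\,W_1(\pi^N_t,\pi_t)^2\le CN^{-\alpha}.
\]
Suppose moreover that $\f(t,x,\pi)=\Psi(t,x,\int\chi(x,x')\pi(dx'))$, where $\Psi$ is Lipschitz in its last two arguments, uniformly in $t$, and $\chi$ is bounded, Lipschitz and vector-valued. Then, for all $1$-Lipschitz $f$ with $|f|\le1$,
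\[
\hE\|X^1-\bar X^1\|_T+\sup_{t\le T}\hE|\pi^N_t(f)-\pi_t(f)|\le CN^{-1/2}.
\]
\end{thm}

\begin{proof}
All moments of $(L^i_t)^{\pm1}$, $(\bar L^i_t)^{\pm1}$, $\|X^i\|_T$ and $\|\bar X^i\|_T$ are bounded uniformly in $N$ and $t$. By H\"older's and Jensen's inequalities, so are those of $|\pi^N_t|_2$, $|\bar\pi^N_t|_2$ and $|\pi_t|_2$.

We first bound the sampling error. For Borel $f$ with $|f|\le1$, the variables $\bar L^i_t(f(\bar X^i_t)-\pi_t(f))$ are i.i.d.\ and centred given $Y$. Also $(\frac1N\sum_i\bar L^i_t)^{-1}\le\frac1N\sum_i(\bar L^i_t)^{-1}$. The Marcinkiewicz-Zygmund inequality gives
\begin{equation}\label{mc}
\|\bar\pi^N_t(f)-\pi_t(f)\|_{L^4(\hQ)}\le CN^{-1/2}.
\end{equation}
For an integer $J$, divide $[-J,J]^d$ into cubes $A$ of side $1/J$. Then
\[
W_1(\bar\pi^N_t,\pi_t)\le CJ^{-1}\big(1+|\bar\pi^N_t|_2^2+|\pi_t|_2^2\big)+CJ\sum_A|\bar\pi^N_t(A)-\pi_t(A)| .
\]
With $J$ of order $N^{1/(4d+4)}$, this yields $\|W_1(\bar\pi^N_t,\pi_t)\|_{L^4(\hQ)}\le CN^{-1/(4d+4)}$.

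Next, compare the It\^o pairs $(L^1_T\hQ,(X^1,Y))$ and $(\bar L^1_T\hQ,(\bar X^1,Y))$, with $(B^{1,i})_{i\le N}$ in the role of $B^1$. Let $\mathcal S_t$ be the $\si$-field of events in $\cF_t$ that are invariant under permutations of the $B^{1,i}$. By symmetry,
\[
\hE[L^1_tf(X^1_t)|\mathcal S_t]=\frac1N\sum_iL^i_tf(X^i_t).
\]
So $\pi^N_t$ is exactly the conditional law of $X^1_t$ given $\mathcal S_t$ under $L^1_t\hQ$. Likewise, $\bar\pi^N_t$ is that of $\bar X^1_t$ under $\bar L^1_t\hQ$. Lemma \ref{cond} gives
\begin{equation}\label{exch}
\hE[M_t\rho(\pi^N_t,\bar\pi^N_t)^2]\le CD_t .
\end{equation}

By Jensen's inequality, $|\pi^N_t|_3$ and $|\bar\pi^N_t|_3$ are uniformly sub-Gaussian under these respective measures. Arguing as in (\ref{tail}) and using Lemma \ref{metric}, we get
\[
w(t):=\hE[M_tW_1(\pi^N_t,\bar\pi^N_t)^2]\le C(R^2D_t+e^{-cR^2}),\qquad R\ge1 .
\]
Put $u(t):=N^{-1/(2d+2)}+\int_0^tw(s)\,ds$. Proposition \ref{dyn} gives $D_t+\hE[M_t\|X^1-\bar X^1\|_t^2]\le Cu(t)$. By Lemma \ref{osgood}, $u(T)$ is bounded by a constant times a negative power of $N$. So is $\sup_tw(t)$, on taking $R^2$ of order $\log N$. The weight is removed by the inequality $\hE\zeta^2\le(\hE[M_t\zeta^2])^{1/2}(\hE[M_t^{-1}\zeta^2])^{1/2}$. This proves the first assertion.

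For the second, Proposition \ref{dyn} applies with
\[
\delta_t=C\rho(\pi^N_t,\bar\pi^N_t)+C\big|(\bar\pi^N_t-\pi_t)(\chi(\bar X^1_t,\cdot))\big| .
\]
The last term has $L^4$ norm at most $CN^{-1/2}$. This is shown as in (\ref{mc}), by conditioning on $(Y,B^{1,1})$ and separating the summand $i=1$. By (\ref{exch}) and Gronwall's inequality, $D_t+\hE[M_t\|X^1-\bar X^1\|_t^2]\le C/N$. We conclude by (\ref{mc}), (\ref{exch}), the bound $\beta\le7\rho$, and the inequality $\hE|\zeta|\le(\hE[M_t\zeta^2])^{1/2}(\hE M_t^{-1})^{1/2}$.
\end{proof}

\section{Sharpness of the Lipschitz condition}

Observations change the weights of a conditional law, and $W_p$ is only $1/p$-H\"older in these weights. We show that this loss is fatal. The second example embeds into the filter a circular motion of Tsirelson type, of the kind studied in \cite{CR}.

\begin{thm}\label{counter}
Let $p>1$. Consider (\ref{SDE1}) with $b=\si_1=\si_2=0$, $Y_0=0$, $X_0$ uniformly distributed on a finite set, and a bounded drift $h=h(t,X_t,\mu^{X|Y}_t)$ that is Lipschitz in $x$ and $W_p$-Lipschitz in the measure, uniformly in $t$.

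{\rm(i)} There is such an equation with a continuum of weak solutions having distinct laws.

{\rm(ii)} There is such an equation with no weak solution.
\end{thm}

\begin{proof}
Let $S$ be the support of $X_0$. Its points will be at mutual distance at least $1$, so that $|\pi(x)-\pi'(x)|\le W_p(\pi,\pi')^p$ for laws on $S$. A bounded function $\Sigma(t,\pi)$ that is $1/p$-H\"older in the masses $\pi(x)$ is therefore $W_p$-Lipschitz on such laws. By McShane's formula, it extends to a bounded $W_p$-Lipschitz function on $\sP_p(\hR^d)$. We take $h(t,x,\pi):=\Sigma(t,\pi)^\top\chi(x)$, where $\chi$ is bounded and Lipschitz with $\chi(x)=x$ on $S$.

For any weak solution, there is an equivalent measure $\hQ$ under which $Y$ is a Brownian motion independent of $X_0$. With $\pi_t:=\mu_t^{X|Y}$ and $\Sigma_t:=\Sigma(t,\pi_t)$, the Bayes formula reads
\begin{equation}\label{bayes}
\pi_t(x)\propto\exp\Big(x\cdot V_t-\frac12\int_0^t|\Sigma_s^\top x|^2ds\Big),\qquad V_t:=\int_0^t\Sigma_s\,dY_s .
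\end{equation}
Conversely, by Girsanov's theorem, every $\hF^Y$-adapted solution of (\ref{bayes}) under $\hQ$ yields a weak solution with filter $\pi$. Put $a:=p/(p-1)$ and $\tilde\pi(x):=\pi(x)\vee10^{-3}$.

(i) Let $d=k=1$ and $S=\{-1,0,1\}$. Define
\[
A(\pi):=\log\frac{\tilde\pi(0)^2}{\tilde\pi(1)\tilde\pi(-1)},\qquad\Sigma(t,\pi):=\Big(1+\frac at\min\big\{(A(\pi)-t)^+,t^a\big\}\Big)^{1/2},
\]
with $\Sigma(0,\cdot):=1$. For $\e\ge0$ we have $t^{-1}\min\{\e,t^a\}\le\e^{1/p}$. So $\Sigma$ is bounded and $1/p$-H\"older in the masses, uniformly in $t$.

As long as all masses exceed $10^{-3}$, (\ref{bayes}) gives $A(\pi_t)=\int_0^t\Sigma_s^2ds$. Hence, for each $\eta\in[0,1]$, the choice $\Sigma_t^2=1+\eta at^{a-1}$ solves (\ref{bayes}) up to a strictly positive stopping time. After that time, (\ref{bayes}) is an SDE for $(V,\int\Sigma^2ds)$ with bounded coefficients that are Lipschitz for $t$ away from $0$. So the solution continues to $T$. It satisfies $A(\pi_t)=t+\eta t^a$ for small $t$. Since the law of $(X,Y)$ determines that of $\pi$, different values of $\eta$ give different laws.

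(ii) Let $d=k=2$ and $S=\{\pm e_1,\pm e_2\}$. Put $r(t):=(t/T)^a$ and $c(t):=(2r(t)r'(t))^{1/2}$. For $v\in\hR^2$, let $v^\perp$ be its rotation by $\pi/2$. Let $\Theta(v)$ be the matrix with columns $v^\perp/(1\vee|v|)$ and $(1-|v|)^+e_1$, divided by its Frobenius norm. Then $\Theta$ is Lipschitz, $|\Theta|=1$, and $\Theta(v)=(v^\perp/|v|,0)$ for $|v|\ge1$. Define
\[
U^j(\pi):=\frac12\log\frac{\tilde\pi(e_j)}{\tilde\pi(-e_j)},\quad j=1,2,\qquad\Sigma(t,\pi):=c(t)\,\Theta\big(U(\pi)/r(t)\big),
\]
with $\Sigma(0,\cdot):=0$. The $1/p$-H\"older constant of $\Sigma(t,\cdot)$ is at most $Cc(t)r(t)^{-1/p}\le Ct^{1/2}$.

Suppose that a weak solution exists, and work under $\hQ$. Let $\tau$ be the first time that $|V|=2$, or $T$ if there is no such time. Since $\int_0^Tc^2dt=1$, all masses in (\ref{bayes}) are at least $e^{-9/2}/4>10^{-3}$ on $[0,\tau]$. So $U(\pi_t)=V_t$ there. On $[0,\tau]$,
\[
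N_t:=|V_t|^2-r(t)^2=2\int_0^tV_s^\top\Sigma_s\,dY_s ,
\]
and the integrand vanishes when $N_s\ge0$. It\^o's formula for $(N^+)^3$ shows that $N\le0$. Thus $|V|\le1$ and $\tau=T$. Now $N$ is a bounded non-positive martingale starting from $0$, so $|V_t|=r(t)$ for all $t$.

Identify $\hR^2$ with the complex plane, and put $\hat V_t:=V_t/r(t)$. Then $dV=i(c/r)V\,dY^1$ and $r'/r=c^2/(2r^2)$, which gives
\[
\hat V_t=\hat V_s\exp\Big(i\int_s^t\frac{c(u)}{r(u)}\,dY^1_u\Big),\qquad0<s\le t .
\]
The two factors are independent, and $c(u)^2/r(u)^2=2a/u$. Hence $|\hE\hat V_t|\le(s/t)^a$ for every $s\in(0,t]$, so $\hE\hat V_t=0$ for all $t>0$. It follows that
\[
\hE\big[\hat V_T\,\big|\,Y_u-Y_s,\ u\in[s,T]\big]=0\quad\text{for every }s>0 .
\]
But $\hat V_T$ is $\cF^Y_T$-measurable. Letting $s\downarrow0$, we get $\hat V_T=0$, which contradicts $|\hat V_T|=1$.
\end{proof}

\end{document}
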